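\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\DAN}{\mathrm{DAN}}
\newcommand{\eps}{\varepsilon_{n,p}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}
\allowdisplaybreaks
\title{What does the $F$ approximation of Hotelling's $T^2$\\ require without symmetry?}
\author{Claude}
\date{Autonomous unpublished manuscript}
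\begin{document}
\maketitle

\begin{abstract}
For a $p\times n$ data matrix with i.i.d.\ symmetric entries and $\limsup p/n<1$, Li, Pan and Zhou showed that Hotelling's statistic is asymptotically $F$-distributed exactly when the entry law is in the domain of attraction of the normal law (DAN). We remove the symmetry assumption. For any law with a finite moment of some positive order, the approximation holds if and only if the law is centered, lies in DAN, and the squared distance from $\one$ to the row space has mean $n-p+o(\sqrt p)$. If $p\le n^{1-c}$ or the entries have $2+c$ moments, we find the Kolmogorov error up to $o(1)$ in terms of the bias $b_n$ of the squared one-dimensional self-normalized sum; within DAN it vanishes exactly when $\sqrt p\,b_n\to0$. We also show that the restriction on $p/n$ is essential: for symmetric non-normal stable entries the approximation holds if and only if $p/n\to1$. The main tool is a one-sided comparison with the symmetrized matrix.
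\end{abstract}

\section{Introduction}

Let $X$ be a $p\times n$ matrix, $1\le p<n$, whose entries are independent with a fixed nondegenerate law $\xi$. Write $\bar x$ for the mean of its columns and $\widehat\Sigma$ for their sample covariance matrix with divisor $n$. Hotelling's statistic is $T_n^2=n\bar x^\top\widehat\Sigma^{-1}\bar x$, taken to be zero if $\widehat\Sigma$ is singular. The usual test compares a multiple of it with the $F_{p,n-p}$ distribution, which is exact for centered Gaussian data. In general the test commits the error
\[
\eps=\sup_t\Big|\PP\Big(\frac{n-p}{np}T_n^2\le t\Big)-\PP(F_{p,n-p}\le t)\Big|.
\]

In fixed dimension it is known when this error vanishes. \citet{GGM} proved that Student's statistic is asymptotically standard normal exactly for centered laws in DAN. \citet{GG} extended the necessity to symmetric vectors, and \citet{WZ} recently removed the symmetry, for every fixed $p$ and arbitrary dependence between coordinates.

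In growing dimension, \citet{PZ} proved a central limit theorem under four moments. The closest work is that of \citet{LPZ}. For symmetric $\xi$ and $\limsup p/n<1$ they proved that $\eps\to0$ if and only if $\xi\in\DAN$. Under symmetry and finite variance they covered all $p<n$. Without symmetry they showed, for $p/n\to\gamma\in(0,1)$, that centering and $\PP(|\xi|>x)=o(x^{-5/2})$ suffice, and that centered Pareto laws of index in $(2,5/2]$ fail. This leaves three questions. Is DAN still necessary without symmetry when $p\to\infty$? What must be added to it? Does the characterization extend to $p/n\to1$?

We answer the first two for every law with a finite moment of some positive order, in particular whenever the mean under test exists. Asymmetry can only make $T_n^2$ stochastically larger, up to a vanishing error. It therefore cannot hide the loss of variance that occurs outside DAN, and inside DAN it is harmless exactly when the mean of one projection statistic is correct. The answer to the third question is negative. Our results do not cover nonsymmetric laws with no finite moment of any order, or nonsymmetric laws with $p/n\to1$.

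Section~\ref{s:main} contains the statements and a sketch of the method. The nonsymmetric results are proved in Section~\ref{s:non} and the near-square result in Section~\ref{s:square}. Appendix~\ref{s:aux} proves the lemmas, and Appendix~\ref{s:tools} states the standard inequalities that we use.

\textbf{Notation.} Positive constants $c,C$ may vary between occurrences. We write $\Phi$ for the standard normal distribution function, $d_K$ for the Kolmogorov distance, $\|\cdot\|$ for Euclidean and operator norms, and $\preceq$ for the semidefinite order. The off-diagonal part of a matrix $A$ is $A_o$, and $\E[U;E]$ is the expectation of $U$ restricted to $E$. The relation $A\prec B$, or $A=O_\prec(B)$, means $|A|\le n^{o(1)}B$ with a deterministic $o(1)$ that is uniform in all indices and row laws. An event holds \emph{with high probability} (w.h.p.) if its complement has probability $O(n^{-k})$ for every $k$. We discard such complements from expectations of polynomially bounded variables without comment.

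\section{Main results}\label{s:main}

\subsection{Basic definitions}

For a matrix $Z$, let $P(Z)$ be the orthogonal projection onto $\ker Z$ and
\[
R(Z)=\one^\top P(Z)\one=\min_u\|\one-Z^\top u\|^2 .
\]
Adding a row decreases $R$, and adding a column increases it. Put $P=P(X)$, $R=R(X)$, $m=n-p$, $v=mp/n$ and $w=\sqrt{2v}$. Let $\mathcal F$ be the event that $X$ has rank $p$, and $\mathcal G$ the event that $\widehat\Sigma$ is invertible. Set $\delta=v^{-1}\sum_j(P_{jj}-m/n)^2\in[0,1]$ on $\mathcal F$ and $\delta=0$ otherwise.

With $\ell(x)=\E[\xi^2;|\xi|\le x]$, we write $\xi\in\DAN$ if $\ell$ is slowly varying \emph{and} $\E\xi=0$. Define $g(s)=\E\,\xi e^{-s\xi^2}$, $\varphi(s)=\E e^{-s\xi^2}$ and, with $0/0=0$,
\begin{equation}\label{e:b}
b_n=n(n-1)\,\E\frac{\xi_1\xi_2}{\xi_1^2+\dots+\xi_n^2}=n(n-1)\int_0^\infty g(s)^2\varphi(s)^{n-2}\dd s .
\end{equation}
This is the scale-invariant bias of the squared self-normalized sum; compare \citet{GGM}. Note that $\int_0^\infty g^2\le1/2$.

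Besides their characterization, we use the following from \citet[Section 2.1, Lemmas 3.1 and 3.2, Proposition 3.3]{LPZ}.
\begin{itemize}
\item[(F1)] On $\mathcal G$ we have $1+T_n^2/n=n/R$. On $\mathcal F$, the event $\mathcal G$ is $\{R>0\}$. Also $\PP(\mathcal G^c)\le q^m/(1-q)$, where $q$ is the largest atom of $\xi$.
\item[(F2)] For symmetric $\xi$, $R$ has the law of $e^\top Pe$ with independent random signs $e$. Given $X\in\mathcal F$, this form has mean $m$ and variance $s^2=2v(1-\delta)$. Its standardization is within $Cs^{-1/4}$ of $N(0,1)$ in $d_K$, and the form itself is within $C_m\max_jP_{jj}^{1/8}$ of $\chi_m^2$.
\item[(F3)] For symmetric $\xi$ and any $p<n$, $\eps\to0$ if and only if $\PP(\mathcal G^c)\to0$ and $\E\delta\to0$.
\end{itemize}
If $\limsup p/n<1$, then (F1) gives $\eps=d_K(R,R^{\rm G})+o(1)$, where $R^{\rm G}$ is the Gaussian version of $R$. Here $(R^{\rm G}-m)/w$ tends in law to $N(0,1)$ if $p\to\infty$, and $n-R^{\rm G}$ tends to $\chi_p^2$ if $p$ is fixed.

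\subsection{The nonsymmetric case}

\begin{theorem}\label{t:main}
Suppose that $\E|\xi|^\alpha<\infty$ for some $\alpha>0$ and that $\limsup p/n<1$. The following are equivalent:
\begin{itemize}
\item[(i)] $\eps\to0$;
\item[(ii)] $\xi\in\DAN$ and $\E R=m+o(\sqrt p)$.
\end{itemize}
Moreover, for every $\xi\in\DAN$ the test is never asymptotically conservative:
\begin{equation}\label{e:oneside}
\sup_t\Big\{\PP\Big(\frac m{np}T_n^2\le t\Big)-\PP(F_{p,m}\le t)\Big\}\to0 .
\end{equation}
\end{theorem}

Since $\E R=m+n(n-1)\E P_{12}+o(1)$, the mean condition is automatic under symmetry. In a wide range it can be read off from one-dimensional data.

\begin{theorem}\label{t:error}
Let $\xi\in\DAN$ and $\limsup p/n<1$. Suppose that, for some $c>0$, either $p\le n^{1-c}$ or $\E|\xi|^{2+c}<\infty$. Then
\[
\eps=2\Phi\big(b_n\sqrt{v/8}\big)-1+o(1).
\]
In particular, $\eps\to0$ if and only if $\sqrt p\,b_n\to0$.
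\end{theorem}

Outside this range we do not have an explicit form of (ii), but the following sufficient condition remains valid.

\begin{corollary}\label{c:laplace}
If $\xi\in\DAN$ and $g(s)=o(s^{3/4})$ as $s\downarrow0$, then $\eps\to0$ whenever $\limsup p/n<1$.
\end{corollary}

This covers centered laws with $\PP(|\xi|>x)=o(x^{-5/2})$, by tail integration. It also covers every law in DAN that is symmetric outside a bounded set, since then $g(s)=O(s)$. Example 2.6 of \citet{LPZ} is of this kind and needed a tail index above $12/5$.

\begin{example}[Power tails]\label{ex}\upshape
Let $\E\xi=0$, $\E\xi^2=1$ and $x^\alpha\PP(\pm\xi>x)\to c_\pm$, where $2<\alpha<3$ and $c_+\ne c_-$. Integration by parts and dominated convergence give
\[
g(s)\sim(c_+-c_-)\,\alpha\int_0^\infty x^{-\alpha}(e^{-sx^2}-1)\dd x=As^{(\alpha-1)/2},\qquad A=\tfrac\alpha2(c_+-c_-)\Gamma\big(\tfrac{1-\alpha}2\big).
\]
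Since $1-\varphi(s)\sim s$, \eqref{e:b} gives $b_n\sim A^2\Gamma(\alpha)n^{2-\alpha}$. So, for $\limsup p/n<1$, the approximation holds if and only if $p=o(n^{2\alpha-4})$. If $\alpha=5/2$ and $p/n\to\gamma<1$, then $\eps\to2\Phi\big(A^2\Gamma(5/2)\sqrt{\gamma(1-\gamma)/8}\big)-1$.
\end{example}

\subsection{The near-square case}

\begin{theorem}\label{t:square}
Let $\xi$ be symmetric and satisfy Feller's condition
\[
\limsup_{x\to\infty}x^2\PP(|\xi|>x)/\ell(x)<\infty .
\]
If $p/n\to1$, then $\eps\to0$. Consequently, for symmetric $\xi\in\DAN$ the approximation holds for every sequence $1\le p<n$. For symmetric $\xi$ attracted to a non-normal stable law, it holds if and only if $p/n\to1$.
\end{theorem}

The reason is that a thin null space is delocalized even for heavy tails. For square matrices with stable entries, delocalization of the bottom singular vectors was proved by \citet{Louvaris}, by other methods.

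\subsection{Proof strategy}

As in \citet{LPZ}, we symmetrize one row at a time and use Laplace integrals for the denominators. In their setting each replacement is negligible. Here it is not, but it has a sign. The mean effect of a replacement is a squared norm $\cB$, and its effect on the second moment is at most of order $\sqrt\cB$. For an increasing test function the first effect absorbs the second, which gives a one-sided comparison.

The remainder terms require that $P\one$ have little mass on large coordinates. We prove this whenever $R$ is not already far below $m$, so it can be carried along the replacements by induction. The starting point is the positivity of a two-column kernel, used by \citet[Lemma C.1]{LPZ} and by \citet{WZ}. The argument of \citet{WZ} needs $\E R-m\to0$, which is not available when $p\to\infty$. We localize the positivity with a cutoff and then spread it by concentration of measure.

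\section{Proofs of the nonsymmetric case}\label{s:non}

Fix $\gamma_0<1$ with $p\le\gamma_0n$, and assume $\alpha\le1$. We pass to subsequences freely.

\subsection{Choice of scale}

Let $G(x)=\E(1\wedge\xi^2/x^2)$ and $\kappa(x)=\ell(x)/(x^2G(x))$. Then
\[
\log\frac{G(x)}{G(y)}=2\int_x^y\kappa(u)\frac{\mathrm du}u,\qquad \PP(|\xi|>x)=(1-\kappa(x))G(x),
\]
and $\ell$ is slowly varying if and only if $\kappa\to1$ \citep{BGT}. Fix $\epsilon_0\in(0,1)$ with $(1+\epsilon_0)^{-1}>\gamma_0$. We call a sequence of sample sizes $n$, with scales $a_n$, \emph{regular} if for some $\beta\in(0,1]$
\begin{equation}\label{e:reg}
\epsilon_0/8\le nG(a_n)\le\epsilon_0/4,\qquad G(x)\ge c(a_n/x)^\beta G(a_n)\quad(1\le x\le a_n).
\end{equation}
Necessarily $a_n\ge c\sqrt n$. If $\ell$ is slowly varying, the sequence of all large $n$ is regular.

\begin{lemma}\label{l:scale}
If $\E|\xi|^\alpha<\infty$ and $\ell$ is not slowly varying, there is a regular sequence with $n\PP(|\xi|>a_n)\ge c$.
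\end{lemma}
\begin{proof}
Choose $\eta\in(0,1/2)$ such that $\kappa<1-\eta$ at arbitrarily large points, and let $\beta=\alpha/2$. The function $x^\beta G(x)$ tends to zero, so it has arbitrarily large record minima $y$ on $[1,\infty)$. It decreases from $y$ to $a=\inf\{x\ge y:\kappa(x)<1-\eta\}$, so $a$ is also a record minimum. Take $a_n\in[a,2a]$ with $\kappa(a_n)<1-\eta$, and $n=\lfloor\epsilon_0/(4G(a_n))\rfloor$.
\end{proof}

Suppose $nG(a_n)\le\epsilon_0/4$ and $n\PP(|\xi|>a_n)\ge c$. We repeat an argument of \citet[Section 3.1.2]{LPZ}. By Markov's inequality, $\PP(\sum_{j\le n}\xi_j^2>\epsilon_0a_n^2)\le1/4$. Hence a row $y$ of $X$, normalized to length one, has $y_1^2\ge(1+\epsilon_0)^{-1}$ with probability at least $c/n$. Since $I-P\succeq yy^\top$ for each of the $p$ rows, $1-P_{11}\ge(1+\epsilon_0)^{-1}$ with probability at least $cp/n$. Exchangeability gives
\begin{equation}\label{e:witness}
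\E\sum_jy_j^4\ge c,\qquad \E\delta\ge c .
\end{equation}
The same holds for the symmetrized law.

Along a regular sequence, rescale the entries to $\zeta=\xi/a_n$, which does not change $R$, and set $d_n=n\E[\zeta;|\zeta|\le1]$. \emph{If $|d_n|\to\infty$, then $\eps\not\to0$.} Indeed, with probability at least $1/2$ there are $p'\ge p/2$ rows whose entries all lie in $[-1,1]$. Condition on which rows these are, and let $z$ be their sum. Then $\one^\top z$ has mean at least $p'|d_n|$ in absolute value and variance at most $p'$, while $\E\sum_j(z_j-\bar z)^2\le p'$. On $\mathcal G$ we have $T_n^2\ge(\one^\top z)^2/\sum_j(z_j-\bar z)^2$. So $T_n^2/p\to\infty$ in conditional probability, whereas $F_{p,m}$ is tight.

If $\ell$ is slowly varying, then $|d_n|\to\infty$ when $\E\xi\ne0$, and $d_n\to0$ when $\E\xi=0$. From now on we therefore work \emph{along a regular sequence with $d_n$ bounded}. Let $\zeta^\circ$ be $\zeta$ times an independent sign, and let $g_n,\varphi_n$ be the transforms of $\zeta$. We have
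\begin{equation}\label{e:basic}
\E(1\wedge\zeta^2)\le\frac1{4n},\qquad|\E[\zeta;|\zeta|\le u]|\le\frac C{nu},\qquad1-\varphi_n(s)\ge\frac{cs^{\beta/2}}n
\end{equation}
for $0<u\le1$ and $1\le s\le a_n^2$.

\subsection{Small dimensions}

\begin{lemma}\label{l:small}
Let $y$ be a normalized row and $S=\one^\top y$. All moments of $S$ are bounded, and $\E S^2=1+b_n+o(1/n)$. If $b_n\to0$, then $\E S^4=3-2\E\sum_jy_j^4+o(1)$. If $p\le n^{1/4}$ and $S_i$ is the value of $S$ for row $i$, then
\begin{equation}\label{e:small}
n-R=\sum_{i\le p}S_i^2+o_\PP(\sqrt p).
\end{equation}
\end{lemma}
\begin{proof}
For a row $z$ with $N$ entries outside $[-1,1]$, we have $|S|\le\sqrt N+|\sum_{|z_j|\le1}z_j|/\|z\|$, and always $|S|\le\sqrt n$. By \eqref{e:basic}, $N$ and the sum have bounded moments, and $\PP(\|z\|^2\le1/s)\le\exp(1-cs^{\beta/2})$ for $1\le s\le a_n^2$. This bounds the moments of $S$. The formula for $\E S^2$ is \eqref{e:b}.

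Write $[l_1,\dots,l_k]$ for the expected sum of $y_{j_1}^{l_1}\cdots y_{j_k}^{l_k}$ over distinct indices. Then
\[
\E S^4=[4]+3[2,2]+4[3,1]+6[2,1,1]+[1,1,1,1].
\]
Here $[2,2]=1-[4]+o(1)$ and $[2,1,1]=b_n-2[3,1]$. Representing each bracket as a Laplace integral, as in \eqref{e:b}, and applying Cauchy--Schwarz gives
\[
[3,1]^2\le2b_n[3,3],\qquad[1,1,1,1]^2\le Cb_n[1,1,1,1,1,1].
\]
The brackets on the right are bounded, since they are expectations of polynomials in $S$ and in power sums bounded by one. This gives the formula for $\E S^4$.

Finally, two normalized rows satisfy $\E(y^\top y')^2\le1/n+b_n^2/(n(n-1))\le C/n$. So their Gram matrix is $I+O_\PP(p/\sqrt n)$ in norm, and the error in \eqref{e:small} is $O_\PP(p^2/\sqrt n)$.
\end{proof}

\subsection{Comparison with the symmetrized row}

In this subsection $p>n^{1/4}$. A \emph{mixed matrix} has at most $p$ rows, between $n-1$ and $n+1$ columns, and independent entries, those of each row having the law $\zeta$ or the law $\zeta^\circ$. Its columns are i.i.d.

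Write $Z=Z_0+H$, where $H$ keeps the entries outside $[-1,1]$. The nonzero entries of $H$ define a bipartite graph on the rows and columns. Its components, including single vertices, are called \emph{blocks}. Let $Z_{-S}$ be $Z$ without the columns in $S$.

\begin{lemma}\label{l:good}
There is $K=n^{o(1)}$ such that a mixed matrix is w.h.p.\ \emph{good}, in the following sense: every block has at most $\log^2n$ vertices, $\|Z_0\|\le K$, and $Z_{-S}Z_{-S}^\top\succeq K^{-1}I$ whenever $|S|\le\log^4n$.
\end{lemma}

For such a matrix put $J=P(Z)$, $t=J\one$ and $h=(t,Z_0t)$. The vector $h$ is indexed by the vertices of the graph. Let $\bar h_j$ be the maximum of $|h_l|$ over the block of column $j$. For a threshold $\tau\ge1$ define
\[
\fm=\frac1n\sum_{j:\,\bar h_j>\tau}\bar h_j^2 .
\]
For good matrices $\sum_j\bar h_j^2\prec n$, so $\fm\prec1$. We set $\fm=0$ for other matrices.

\begin{lemma}[Delocalization]\label{l:mass}
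Let $Z$ be a mixed matrix with $n$ columns, and $W=R(Z)-\tr P(Z)$. Suppose that
\begin{equation}\label{e:hyp}
\E W\ge-n^{2/3}\qquad\text{or}\qquad\PP(W\ge-n^{2/3})\ge c
\end{equation}
for a fixed $c>0$. Then $\E\fm\prec n^{-1/3}$ for some $\tau=n^{o(1)}$, uniformly over such matrices.
\end{lemma}

Adding a row $z$ lowers $R(Z)$ by $\Delta=(t^\top z)^2/\|Jz\|^2$, read as zero if $Jz=0$. We write $\Delta$ for a row with law $\zeta$ and $\Delta^\circ$ for a row with law $\zeta^\circ$. With $s_*=(\log n)^{8/\beta}$, define for good $Z$
\[
\Pi(s)=\prod_j\varphi_n(sJ_{jj}),\qquad
\cB=\int_0^{s_*}\Big(\sum_jt_j\frac{g_n(sJ_{jj})}{\varphi_n(sJ_{jj})}\Big)^2\Pi(s)\dd s\ \ge0,
\]
and set $\cB=0$ otherwise.

\begin{lemma}[Row comparison]\label{l:row}
Let $\tau=n^{o(1)}$, and let $f$ be nondecreasing with three bounded derivatives. Uniformly over good $(p-1)\times n$ matrices $Z$ and $x\in\mathbb R$, with expectations over the new row, we have $\E\Delta^\circ\prec1$, $\cB\prec1$ and
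\begin{gather}
\E\Delta-\E\Delta^\circ=\cB+O_\prec(n^{-1}+\fm n^{-1/2}),\label{e:mean}\\
\E f\Big(x-\frac\Delta w\Big)-\E f\Big(x-\frac{\Delta^\circ}w\Big)=-(1+o(1))\frac{f'(x)\cB}w+O_\prec(\fm w^{-3/2}+w^{-5/2}).\label{e:row}
\end{gather}
\end{lemma}

\begin{lemma}\label{l:eval}
Under the hypotheses of Theorem~\ref{t:error}, a mixed $(p-1)\times n$ matrix satisfies $\cB=R(Z)^2b_n/(nm)+o(b_n+n^{-2})$ w.h.p.
\end{lemma}

The last lemma holds for every $p\le\gamma_0n$.

\begin{lemma}\label{l:var}
If $\xi\in\DAN$, then $\Var R\le Cp$.
\end{lemma}

We now sum the replacements. Let $X_i$ have law $\zeta$ in its first $i$ rows and law $\zeta^\circ$ in the other $p-i$. Let $Z_i$ consist of the rows common to $X_{i-1}$ and $X_i$, and put
\[
Y_i=(R(X_i)-m)/w,\qquad x_i=(R(Z_i)-m)/w,\qquad\cB_i=\cB(Z_i).
\]
A \emph{step} is a smooth function increasing from $0$ to $1$ with compactly supported derivative. We have $w^2\asymp p$, and $p(n^{-1/3}w^{-3/2}+w^{-5/2})\le Cn^{-1/16}$. So, if $Z_i$ satisfies \eqref{e:hyp}, every step $f$ satisfies
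\begin{equation}\label{e:step}
\E f(Y_i)-\E f(Y_{i-1})=-w^{-1}\E[(1+o(1))f'(x_i)\cB_i]+o(1/p).
\end{equation}
If $\E f(Y_i)\ge c$, then \eqref{e:hyp} does hold for $Z_i$, because $R(Z_i)\ge R(X_i)$. Hence $\E f(Y_{i-1})\ge\E f(Y_i)-o(1/p)$. When $\E f(Y_p)\ge2c$, backward induction carries this through all $p$ replacements. As $c>0$ is arbitrary, we obtain the one-sided comparison
\begin{equation}\label{e:dom}
\E f(Y_p)\le\E f(Y_0)+o(1).
\end{equation}

Next, $\E R(X_0)=m+o(1)$ by symmetry. So \eqref{e:mean} and $\fm\prec1$ give
\[
m-\E R(X_i)=\sum_{l\le i}\E\cB_l+O_\prec(\sqrt n).
\]
Therefore, if either $m-\E R$ or $\sum_i\E\cB_i$ is $O(\sqrt p)$, then every $Z_i$ satisfies the first condition in \eqref{e:hyp}. In that case \eqref{e:step} holds for all $i$, and \eqref{e:mean} improves to
\begin{equation}\label{e:sum}
m-\E R=\sum_{i\le p}\E\cB_i+o(\sqrt p).
\end{equation}

\subsection{Proof of Theorem~\ref{t:main}}

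\subsubsection{Necessity of DAN}
Assume (i). We saw that $\E\xi=0$ if $\ell$ is slowly varying. Suppose that it is not, and take the sequence of Lemma~\ref{l:scale}. Along it $d_n$ is bounded and \eqref{e:witness} holds.

If $p\le n^{1/4}$, then by \eqref{e:small} all limit laws of $p^{-1/2}\sum_i(S_i^2-1)$ have mean $0$ and variance $2$. After centering, this variable has bounded fourth moment. Hence $b_n\to0$ and $\E S^4\to3$. By Lemma~\ref{l:small} this contradicts \eqref{e:witness}.

If $p>n^{1/4}$, apply (F2) to $X_0$, using its normal approximation when $1-\delta\ge1/100$ and Chebyshev's inequality otherwise. Together with \eqref{e:witness} this gives
\[
\PP(Y_0>1)\le1-\Phi(1)-c\,\E\delta+o(1)\le1-\Phi(1)-c'+o(1).
\]
By (i), $Y_p$ is asymptotically standard normal. A step that rises on a short interval $[1,1+\eta]$ now contradicts \eqref{e:dom}.

\subsubsection{The mean condition and sufficiency}
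Let $\xi\in\DAN$. Under (i), $(R-m)/\sqrt p$ is tight with centered limit laws. By Lemma~\ref{l:var} it is bounded in $L^2$, so its mean tends to zero. This proves (ii).

For the remaining assertions put $\lambda_n=vb_n/w$. Suppose first that $p\le n^{1/4}$. Since $\xi\in\DAN$, $S$ is asymptotically standard normal \citep{GGM}, and by Lemma~\ref{l:small} its moments converge. In particular $b_n\to0$. For fixed $p$, \eqref{e:small} gives $\eps\to0$. For $p\to\infty$ it gives
\begin{equation}\label{e:shift}
(R-m)/w+\lambda_n\to N(0,1)\quad\text{in law}.
\end{equation}
This implies \eqref{e:oneside}. Under (ii), Lemma~\ref{l:var} then forces $\lambda_n\to0$, and (i) follows.

If $p>n^{1/4}$, the symmetric theorem of \citet{LPZ} shows that $Y_0$ is asymptotically standard normal. So \eqref{e:dom} gives \eqref{e:oneside}. Under (ii), \eqref{e:sum} gives $\sum_i\E\cB_i=o(w)$, and summing \eqref{e:step} gives (i).\qed

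\subsection{Proofs of Theorem~\ref{t:error} and Corollary~\ref{c:laplace}}

We have $d_K(N(-\lambda,1),N(0,1))=2\Phi(\lambda/2)-1$ and $\lambda_n/2=b_n\sqrt{v/8}$. So Theorem~\ref{t:error} is already proved for $p\le n^{1/4}$.

For larger $p$, take a step $f$ and a bounded sequence $\lambda\ge0$, and put $f_i=f(\cdot+\lambda i/p)$. Since $\E\Delta^\circ\prec1$,
\[
\E(f_i-f_{i-1})(Y_{i-1})=\lambda p^{-1}\E f_i'(x_i)+o(1/p).
\]
Where $f_i'(x_i)\ne0$ we have $R(Z_i)=m+O(w)$, so Lemma~\ref{l:eval} gives $p\cB_i/w=(1+o(1))\lambda_n+o(1)$. Thus, whenever $Z_i$ satisfies \eqref{e:hyp},
\[
\E f_i(Y_i)-\E f_{i-1}(Y_{i-1})=p^{-1}\E\big[(\lambda-(1+o(1))\lambda_n)f_i'(x_i)\big]+o(1/p).
\]
If $\lambda_n$ is bounded, Lemma~\ref{l:eval} gives $\sum_i\E\cB_i=O(\sqrt p)$. The display then holds for all $i$, and the choice $\lambda=\lambda_n$ gives \eqref{e:shift}. If $\lambda_n\to\infty$, backward induction gives $\E f(Y_p+\lambda)\le\E f(Y_0)+o(1)$ for every fixed $\lambda$ and every step $f$. Hence $Y_p\to-\infty$ in probability and $\eps\to1$. This proves the theorem.

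For the corollary, undo the scaling in the integral defining $\cB$. Its range becomes $[0,s_*/a_n^2]$, which shrinks to zero. Use Cauchy--Schwarz, $\|t\|^2\le n$, $\sum_jJ_{jj}\ge cn$, and $\varphi(s)\le e^{-cs}$ on $[0,1]$. This gives, uniformly in $Z$,
\[
\cB\le o(n^2)\int_0^\infty s^{3/2}e^{-cns}\dd s=o(n^{-1/2}).
\]
In the same way \eqref{e:b} gives $b_n=o(n^{-1/2})$. Apply Theorem~\ref{t:error} if $p\le n^{1/4}$, and \eqref{e:sum} with Theorem~\ref{t:main} otherwise.\qed

\section{Proof of the near-square case}\label{s:square}

Feller's condition says that $\kappa\ge\beta>0$ at large arguments. Rescale the entries by $a_n$, where $nG(a_n)=1$. Put $\nu=m/n\to0$ and $s=\nu^{1/4}$. Fix an integer $k\ge8/\beta$, and form $N=\lfloor p/k\rfloor$ disjoint groups of $k$ rows. On $\mathcal F$ let $M=(XX^\top)^{-1}$.

For a group $I$ we have $(M_{II})^{-1}=X_IJX_I^\top$, where $J$ projects onto the kernel of the other rows and has rank $m+k$. The probability that $X_I$ has an entry of absolute value above $\nu^{-1/8}$ is at most $k\nu^{\beta/4}$. After truncation at that level, symmetry bounds the conditional mean of $\tr X_IJX_I^\top$ by $k(m+k)\nu^{-1/4}/n=o(s^2)$. Call $I$ \emph{large} for $M$ if all eigenvalues of $M_{II}$ are at least $s^{-2}$. By Markov's inequality, the event $\mathcal A\subset\mathcal F$ that at least $N/2$ groups are large has probability $\PP(\mathcal F)-o(1)$.

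On $\mathcal A\cap\{P_{jj}>0\}$, the matrix $X_{-j}$ has full row rank. Its inverse Gram matrix $M'\succeq M$ has at least $N/2$ large groups, and $P_{jj}=(1+x^\top M'x)^{-1}$, where the $j$th column $x$ is independent of $M'$. Fix such an $M'$. Let $u\sim N(0,M')$, let $\chi$ be the characteristic function of an entry, and choose an even $N'\in[N/4,N/2]$. H\"older's inequality over $N'$ large groups gives
\[
\E e^{-x^\top M'x/2}=\E\prod_i\chi(u_i)\le\max_{I\text{ large}}\E\prod_{i\in I}\chi(u_i)^{N'}\le\Big(\sup_a\E\chi(a+\omega/s)^{N'}\Big)^k,
\]
where $\omega$ is standard normal. The supremum is at most $\E\exp(-U^2/(2s^2))$, where $U$ is a sum of $N'$ entries. By Esseen's inequality it is at most $C(nG(sa_n))^{-1/2}\le Cs^\beta$.

Hence $\PP(\mathcal A,\,P_{jj}>\epsilon)\le C_\epsilon\nu^2$ for every $\epsilon>0$, and
\[
\E\Big[\sum_jP_{jj}^2;\mathcal A\Big]\le\epsilon m+C_\epsilon n\nu^2=(\epsilon+o(1))m .
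\]
Since $\delta\le1\wedge v^{-1}\sum_jP_{jj}^2$ and $v\sim m$, we get $\E\delta\to0$.

If $m\to\infty$, then $\PP(\mathcal G^c)\to0$ by (F1). If $m$ is fixed, $\PP(\mathcal F)\to1$ by Koml\'os's theorem, and the last display shows that $\max_jP_{jj}\to0$ in probability. By (F2), $R$ tends in law to $\chi_m^2$, so again $\PP(\mathcal G^c)\to0$. Now (F3) gives $\eps\to0$.

Laws in DAN and laws attracted to a stable law satisfy Feller's condition. For the former, the range $p\le\gamma_0n$ is the theorem of \citet{LPZ}. For a stable index below two, $\kappa$ stays away from one. Then \eqref{e:witness} holds along every subsequence with $p\le\gamma_0n$, and (F3) excludes the approximation there.\qed

\appendix
\section{Auxiliary proofs}\label{s:aux}

\subsection{Proof of Lemma~\ref{l:good}}

Lower bounds on the least singular value for stable tails are due to \citet{Han}. We need a cruder bound under \eqref{e:reg} alone.

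For $n^{-1/8}\le\theta\le1$ let $\sigma_\theta^2=n\E[\zeta^2;|\zeta|\le\theta]$. Given that its modulus is at most $\theta$, an entry of either law has variance of order $\sigma_\theta^2/n$. For the lower bound, note that $\E[(\xi-\xi')^2;|\xi|\le x,|\xi'|\le C]\ge c\ell(x)$ for an independent copy $\xi'$ and large $C,x$.

A row $z$ has at most $\sqrt n$ entries outside $[-\theta,\theta]$, except with probability $e^{-\sqrt n}$. Condition on the positions and values of these entries, and write $z=z'+y$ with $z'$ the conditional mean. Given a projection $J$ of rank at least $cn$, pass to its largest subprojection annihilating $z'$ and apply Talagrand's inequality. This gives
\begin{equation}\label{e:ball}
\PP(\|Jz\|^2\le c'\sigma_\theta^2)\le Ce^{-c'\sigma_\theta^2/\theta^2}+e^{-\sqrt n}.
\end{equation}
Fix $\epsilon\in(0,1/8)$. By \eqref{e:reg} and
\[
nG(a_nn^{-\epsilon})-nG(a_n)=2\int_{n^{-\epsilon}}^1\sigma_\theta^2\theta^{-3}\dd\theta,
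\]
some $\theta\in[n^{-\epsilon},1]$ has $\sigma_\theta^2\ge n^{\beta\epsilon/2}\theta^2$. We fix it and write $\sigma=\sigma_\theta$. As $\epsilon$ is arbitrary, \eqref{e:ball} shows that $\|Jz\|^{-1}\prec1$ w.h.p.

Now fix $S$, condition in the same way on the whole matrix, and write $Z_{-S}=Z'+Y$. Split the rows into at most $2n^\epsilon$ groups of size at most $n^{1-\epsilon}$. For a group $I$, let $J$ project onto the orthogonal complement of the rows of $Z'$ in $I$ and the rows of $Z_{-S}$ outside $I$. It has rank at least $cn$ and is independent of $Y_I$. As above, the diagonal entries of $Y_IJY_I^\top$ are at least $c\sigma^2$.

By dyadic splitting of $I$, the off-diagonal part of this matrix has norm at most $C\log n\cdot\max\|Y_AJY_B^\top\|$, where the maximum is over at most $n$ fixed pairs of disjoint sets $A,B\subset I$. Apply the matrix Bernstein inequality to $Y_B$, and then to $Y_A(JY_B^\top)$ given $Y_B$. Outside probability $Cne^{-u}$, for $u\ge1$,
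\[
\|Y_B\|\le Cu\sigma,\qquad\|Y_AJY_B^\top\|\le Cu\|Y_B\|(\sigma n^{-\epsilon/2}+\theta).
\]
Taking $u$ to be a small power of $n$, we get $Y_IJY_I^\top\succeq c\sigma^2$ times the identity, for all groups, outside probability $\exp(-n^{c})$. For a unit vector $a$ it follows that
\[
\|Z_{-S}^\top a\|^2\ge\max_I\|JY_I^\top a_I\|^2\ge c\sigma^2n^{-\epsilon}\ge cn^{-3\epsilon}.
\]
The failure probability allows a union bound over $S$. A diagonal argument in $\epsilon$ gives $K$.

The bound on $Z_0$ follows from matrix Bernstein and \eqref{e:basic}. Each edge is present with probability at most $1/(4n)$, so the blocks are dominated by a subcritical branching process with exponential tails.\qed

\subsection{Deterministic properties of good matrices}

For a good matrix $Z$ with $J=P(Z)$, define
\begin{gather*}
M=(ZZ^\top)^{-1},\qquad\Gamma=(I+H^\top H)^{-1/2},\qquad\Xi=(I+HH^\top)^{-1/2},\\
\Lambda=\operatorname{diag}(J_{jj}^{-1/2}),\qquad\psi=\Lambda t,\qquad\rho=\Lambda J\Lambda .
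\end{gather*}
The matrices $\Gamma$ and $\Xi$ are block diagonal. From $\|Z-H\|\le K$ and $\|M\|\le K$ we get
\begin{equation}\label{e:MXi}
n^{-o(1)}\Xi^2\preceq M\preceq n^{o(1)}\Xi^2 .
\end{equation}
Since $HJ=-Z_0J$, we have $\|\Gamma^{-1}J\|\prec1$. For the same reason, $\Gamma^{-1}t$ and $h$ have equal norms on each block.

If $S$ is the set of columns of at most $\log^2n$ blocks, then
\[
(J_{SS})^{-1}=I+Z_S^\top(Z_{-S}Z_{-S}^\top)^{-1}Z_S\preceq n^{o(1)}(\Gamma^{-2})_{SS}.
\]
Hence
\begin{equation}\label{e:sparse}
\|\Gamma y\|\prec\|Jy\|\quad\text{if $y$ has at most $\log^2n$ nonzero coordinates.}
\end{equation}
In particular, the rows of the block diagonal matrix $\Lambda\Gamma$ have norm $\prec1$. Writing $\Lambda J=(\Lambda\Gamma)(\Gamma^{-1}J)$, we conclude that
\begin{equation}\label{e:rho}
\|\Lambda J\|\prec1,\qquad\|\rho\|\prec1,\qquad|\psi_j|\prec\bar h_j,\qquad\|\psi\|^2\prec n .
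\end{equation}
Finally, deleting column $j$ lowers $R(Z)$ by $\psi_j^2$.

\subsection{Proof of Lemma~\ref{l:mass}}

For a matrix $Z$ of full row rank and an independent column $x=x_0+x_H$, split as $Z$ is, put
\[
k_x=(1+x^\top Mx)^{-1},\qquad\vartheta=n\E_x[k_xx],\qquad\Theta(Z)=\vartheta^\top M\vartheta\le n^2 .
\]
Set $\Theta=0$ if the rank is not full.

\emph{Step 1: if $Z,Z'$ are good and differ in $r\le n^{2/3}$ columns, then $\Theta(Z')\prec\Theta(Z)+r$.}

The function $k_x$ is Lipschitz in $x$ with constant $\|M\|^{1/2}$. Comparing it with its value when the $i$th coordinate is zero, and using \eqref{e:basic}, gives
\begin{equation}\label{e:coord}
\E_x[k_x(x_0)_i]\prec1/n .
\end{equation}
By \eqref{e:MXi}, $k_x\|\Xi x_H\|^2\prec1+\|x_0\|^2$. For any block, the expectation of $1+\|x_0\|^2$ on the event that $x_H$ meets the block is $\prec1/n$. Two bounds follow. First, $\Xi\vartheta$ has norm $\prec1$ on each block. Second, for unit vectors $a$,
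\begin{equation}\label{e:iso}
\E_x[k_x(a^\top\Xi x)^2]\prec1/n .
\end{equation}
Indeed, $\E(a^\top\Xi x_0)^2\le C/n$, and $(a^\top\Xi x_H)^2$ is at most $\|\Xi x_H\|^2$ times the squared norm of $a$ on the blocks that $x_H$ meets.

Let $M''$ and $k_x''$ belong to the matrix formed by the columns of $Z$ and the $r$ new columns of $Z'$. Then $0\le k_x''-k_x\le k_x\,x^\top(M-M'')x$, and $0\preceq M-M''\preceq M$ has rank at most $r$. So \eqref{e:MXi} and \eqref{e:iso} give $\E_x(k_x''-k_x)\prec r/n$. The same holds for $Z'$, whence $\E_x|k_x-k_x'|\prec r/n$.

Let $I$ be the set of rows whose block contains no changed column in either matrix. It omits $O_\prec(r)$ rows, and $\Xi=\Xi'$ on it. For a unit vector $a$ supported on $I$, Cauchy--Schwarz gives
\[
|a^\top\Xi(\vartheta-\vartheta')|\le n\big(\E_x[(k_x+k_x')(a^\top\Xi x)^2]\big)^{1/2}\big(\E_x|k_x-k_x'|\big)^{1/2}\prec\sqrt r .
\]
Thus $\|\Xi'\vartheta'\|^2\prec\|\Xi\vartheta\|^2+r$, and \eqref{e:MXi} finishes the step.

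\emph{Step 2: under \eqref{e:hyp}, $\E\Theta(Z')\prec n^{2/3}$, where $Z'$ is $Z$ without its last column.}

Write $W(\cdot)=R(\cdot)-\tr P(\cdot)$, the sum of the off-diagonal entries of the projection. Adding a column lowers $W$ by at most one. Add independent columns $x,y$ to a full-rank $Z'$, and let $Q$ be the kernel projection of the resulting matrix $Z^+$. Woodbury's formula gives
\[
-Q_{xy}=\sum_{l\ge0}(x^\top My)^{2l+1}(k_xk_y)^{l+1},
\]
with $M$ belonging to $Z'$. The terms have a common sign, and each is a positive semidefinite kernel. So, for bounded $\phi$,
\begin{equation}\label{e:psd}
-\E_{x,y}[Q_{xy}\phi(x)\phi(y)]\ge\big\|\E_x[\phi(x)k_xM^{1/2}x]\big\|^2 .
\end{equation}
With $\phi=1$ this gives $\E\Theta(Z')\le-\E W(Z^+)+o(1)\le2-\E W(Z)$. This settles the first case of \eqref{e:hyp}.

In the second case put $L=n^{2/3}$. By \eqref{e:rho} and exchangeability, $\PP(W(Z')\ge-2L)\ge c/2$. Let $\chi$ rise linearly from $0$ at $-4L$ to $1$ at $-3L$, and be constant elsewhere. Put $\chi_j=\chi(W(Z^+_{-j}))$. Apply \eqref{e:psd} with $\phi(x)=\chi(W(Z',x))$, which is identically one when $W(Z')\ge-2L$. By exchangeability,
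\[
\E[\Theta(Z');W(Z')\ge-2L]\le-\E\sum_{j\ne k}Q_{jk}\chi_j\chi_k+o(1).
\]
Write $\chi_j=\chi(W(Z^+))-e_j$. Since $\|Q_o\|\le1$ and $u\chi(u)^2\ge-4L$,
\[
-\sum_{j\ne k}Q_{jk}\chi_j\chi_k\le4L+2\sqrt{n+1}\,\|e\|+\|e\|^2 .
\]
For good $Z^+$ we have $e_j^2\le|e_j|\le(\psi_j^2+1)/L$. So $\|e\|^2\prec n/L$, and the right side is $\prec L$.

By Markov's inequality, a set of good matrices $Z'$ of probability at least $c/4$ has $\Theta\prec L$. By McDiarmid's inequality, $Z'$ differs w.h.p.\ from a member of this set in at most $\sqrt n\log n$ columns. Step 1 now gives $\Theta(Z')\prec L$ w.h.p.

\emph{Step 3: a self-improving inequality.}

Let $\cM(\tau)=1+\E\sum_lh_l^2\,\one\{|h_l|>\tau\}$. Fix $0<\epsilon'<\epsilon$, and take $\tau=n^\epsilon$ and $\tau'=n^{\epsilon'}$. Apply $q_\tau(u)=\operatorname{sgn}(u)(|u|-\tau)_+$ to vectors coordinatewise. Write $h=\Upsilon t$, where $\Upsilon u=(u,Z_0u)$.

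Let $t^{(k)}$ be the vector $t$ of $Z_{-k}$, extended by zero at $k$. Then $h^{(k)}=\Upsilon t^{(k)}$ does not depend on column $k$. With $A=\Upsilon J\Lambda$, we have $\|A\|\prec1$ and $h_l-h_l^{(k)}=A_{lk}\psi_k$ for good $Z$. Since $h=\sum_k\Upsilon Je_k$, where now $e_k$ is a coordinate vector,
\[
\tfrac12(\cM(2\tau)-1)\le\E\,q_\tau(h)^\top h=\sum_k\E\,q_\tau(h^{(k)})^\top\Upsilon Je_k+\sum_k\E\big(q_\tau(h)-q_\tau(h^{(k)})\big)^\top\Upsilon Je_k .
\]
In the last sum, coordinate $l$ of term $k$ is at most $A_{lk}^2|\psi_k|$. It vanishes unless $u=|h_l|\vee\bar h_k$ exceeds $\tau'$, and then $|\psi_k|\prec u^2/\tau'$. The rows and columns of $A$ have norm $\prec1$, so this sum is $\prec\cM(\tau')/\tau'$.

In the first sum, condition on $Z_{-k}$ and integrate over the $k$th column $x$. With $k_x$ and $M$ belonging to $Z_{-k}$, we have $Je_k=k_x(e_k-Z_{-k}^\top Mx)$. Also $h^{(k)}_k=0$ and $\|Z_{-k}^\top M\vartheta\|^2=\Theta(Z_{-k})$. By \eqref{e:coord}, the conditional expectation of term $k$ is
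\[
\prec n^{-1}\big(\|q_\tau(h^{(k)})\|_1+\Theta(Z_{-k})^{1/2}\|q_\tau(h^{(k)})\|\big).
\]
We have $|q_\tau|\le q_{\tau/2}^2/\tau$. Moreover $n^{-1}\sum_k\E\|q_{\tau/2}(h^{(k)})\|^2\prec\cM(\tau')$, because $n^{-1}\sum_k\|h-h^{(k)}\|^2\prec1$. Step 2 and Cauchy--Schwarz therefore give
\[
\cM(2\tau)\prec1+\cM(\tau')/\tau'+n^{1/3}\cM(\tau')^{1/2}.
\]
The function $\phi(\epsilon)=\limsup\log\cM(n^\epsilon)/\log n\in[0,1]$ is nonincreasing. At its continuity points the inequality reads $\phi\le\max(\phi-\epsilon,\frac13+\frac12\phi)$. Thus $\phi\le2/3$ at those points, and hence everywhere. This applies to every sequence of matrices satisfying \eqref{e:hyp}, which gives uniformity. A diagonal argument supplies $\tau=n^{o(1)}$, and the bound on block sizes passes from $h$ to $\bar h$.\qed

\subsection{Proof of Lemma~\ref{l:row}}

Let $z$ be a row with either law. Put
\[
y=\Lambda^{-1}z,\qquad D=\|y\|^2,\qquad O=y^\top\rho_oy,\qquad U=t^\top z=\psi^\top y,\qquad\tilde\Delta=U^2/D .
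\]
Then $\|Jz\|^2=D+O$. W.h.p.\ we have $\|Jz\|^{-1}\prec1$ and
\begin{equation}\label{e:expand}
\Delta-\tilde\Delta=-\Delta O/D=-U^2O/D^2+\Delta O^2/D^2 .
\end{equation}

\emph{Step 1: Laplace integrals.}
At least $cn$ of the $J_{jj}$ exceed $c$. So \eqref{e:basic} gives $\PP(D\le1/s)\le e\Pi(s)\le\exp(1-cs^{\beta/2})$ for $C\le s\le s_*$, and $D\ge s_*^{-1/2}$ w.h.p. The same is true with one coordinate removed.

Let $\E_s$ be expectation with density $e^{-sD}/\Pi(s)$, and let $Y=\sqrt s\,y$. If $k\in\{1,2\}$ and $F$ is a homogeneous polynomial of degree $2k$ with $|F(y)|\le n^CD^k$, then, up to an error smaller than any power of $1/n$,
\begin{equation}\label{e:lap}
\E\frac{F(y)}{D^k}=\int_0^{s_*}\E_sF(Y)\,\Pi(s)\frac{\mathrm ds}s .
\end{equation}
Under $\E_s$ the $Y_j$ are independent, and their even moments are the same for both laws. Put $\omega(s)=1\wedge ns^{\alpha/2}$. By \eqref{e:basic} and $\E|\zeta|^\alpha\le C$,
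\[
\E_sY_j\prec\omega/n,\qquad\E_s|Y_j|^l\prec\omega/n\quad(2\le l\le4),\qquad\int_0^{s_*}\omega(s)\frac{\mathrm ds}s\prec1 .
\]
Each term estimated below contains a factor $\omega$, so its bound survives the integration in \eqref{e:lap}.

Let $\mu_j$, $\sigma_j^2$ and $\pi_j$ be the mean, variance and third central moment of $Y_j$. Put $\bar\mu=\rho_o\mu$ and $\nu=\psi^\top\mu$. By \eqref{e:rho}, $\|\mu\|+\|\bar\mu\|\prec\omega n^{-1/2}$ and $\nu\prec\omega$. For the law $\zeta^\circ$ we have $\mu=0$. For the law $\zeta$ we have $\cB=\int_0^{s_*}\nu^2\Pi\dd s/s\prec1$. The second moments of $\psi^\top Y$ under the two laws differ by $\nu^2-\sum_j\psi_j^2\mu_j^2$. Hence
\begin{equation}\label{e:diag}
\E\tilde\Delta-\E\tilde\Delta^\circ=\cB+O_\prec(1/n).
\end{equation}
Expanding around the means, as in \citet[Appendix A.6]{LPZ},
\begin{align*}
\E_s[(\psi^\top Y)^2Y^\top\rho_oY]={}&\mu^\top\bar\mu\Big(\nu^2+\sum_j\psi_j^2\sigma_j^2\Big)+4\nu\sum_j\psi_j\bar\mu_j\sigma_j^2\\
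&+2\sum_{j\ne k}\rho_{jk}\psi_j\sigma_j^2\psi_k\sigma_k^2+2\sum_j\psi_j^2\bar\mu_j\pi_j .
\end{align*}
The first three terms are $\prec\omega/n$. Split the last sum according to membership of $\cL=\{j:\bar h_j>\tau\}$. This gives
\begin{equation}\label{e:first}
\E[U^2O/D^2]\prec n^{-1}+\fm n^{-1/2}.
\end{equation}
Similarly $\E_s(\rho_oY)_j^2\prec\omega/n$, and
\[
\E_s(Y^\top\rho_oY)^2=(\mu^\top\bar\mu)^2+4\sum_k\bar\mu_k^2\sigma_k^2+2\sum_{k\ne l}\rho_{kl}^2\sigma_k^2\sigma_l^2\prec\omega/n .
\]
These bounds persist when $y_j$ is set to zero. Marking that change by a prime, we have $|O|/D\le|O'|/D'+|(\rho_oy')_j|/\sqrt{D'}$. Therefore, for every $j$,
\begin{equation}\label{e:second}
\E[O^2/D^2\mid z_j]\prec1/n .
\end{equation}

\emph{Step 2: an envelope.}
Put
\[
\bar c_j=\bar h_j(1\wedge|z_j|),\qquad\Sigma=\sum_{j\in\cL}\bar c_j^2,\qquad\cR=\{j:(1\vee\bar h_j)|z_j|>1\}.
\]
Then $\E\Sigma\le\fm$ and $\E|\cR|\prec1$, so $|\cR|\prec1$ w.h.p. For a fixed set $A$ let $V_A=\sum_{j\in A\setminus\cR}t_jz_j$. Its terms are bounded by one. By \eqref{e:basic}, its variance and absolute mean are at most $Cn^{-1}\sum_{j\in A}(1\vee\bar h_j^2)$. Thus $V_A\prec1$ w.h.p.\ by Bernstein's inequality, and $\E V_\cL^2\prec\fm$.

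Write $z=z_0+z_H$. W.h.p.\ $\|z_0\|\prec1$ and $z_H$ has at most $\log^2n$ nonzero coordinates. Then \eqref{e:sparse} gives $\|\Gamma z_H\|\prec\|Jz\|+\|z_0\|\prec\|Jz\|$. Hence
\[
|t^\top z_H|=|(\Gamma^{-1}t)^\top\Gamma z_H|\prec\|Jz\|\Big(\sum_{|z_j|>1}\bar h_j^2\Big)^{1/2}.
\]
Also $c_j=\psi_jy_j/\sqrt D$ satisfies $|c_j|\prec\bar c_j$ w.h.p. Splitting $U$ along $\cR$, we obtain
\begin{equation}\label{e:env}
\Delta+\tilde\Delta\prec1+\Sigma\quad\text{w.h.p.}
\end{equation}
In particular $\E\Delta\prec1$. By \eqref{e:second}, $\E[\Delta O^2/D^2]\prec1/n$. Together with \eqref{e:expand}, \eqref{e:diag} and \eqref{e:first}, this proves \eqref{e:mean}.

\emph{Step 3: the nonlinear part.}
For $u\ge0$ let $F(u)=f(x-u/w)-f(x)+f'(x)u/w$. Then
\[
|F'(u)|\le Cw^{-1}(1\wedge u/w),\qquad F(u)=\tfrac12f''(x)u^2/w^2+O(u^3/w^3).
\]
By \eqref{e:expand}, \eqref{e:env} and \eqref{e:second},
\[
\E|F(\Delta)-F(\tilde\Delta)|\prec\E\big[(w^{-2}+\Sigma/w)|O|/D\big]\prec w^{-3}+\fm w^{-2}.
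\]
Since $|F'(u)|\le Cw^{-3/2}\sqrt u$, all real $a,b$ satisfy
\begin{equation}\label{e:add}
|F((a+b)^2)-F(a^2)-F(b^2)|\le Cw^{-3/2}|ab|(|a|+|b|).
\end{equation}
Now $\tilde\Delta=(U_0+U_1+\sum_{j\in\cL\cap\cR}c_j)^2$, where $U_0=\sum_{j\notin\cL}c_j$ and $U_1=V_\cL/\sqrt D$. By Step 2, $U_0$ and $U_1$ are $\prec1$ w.h.p. On $\cL\cap\cR$ we have $\bar c_j\ge1$. Using \eqref{e:add} once for each such index gives, w.h.p.,
\[
F(\tilde\Delta)=F((U_0+U_1)^2)+\sum_{j\in\cL\cap\cR}F(c_j^2)+O_\prec\Big(w^{-3/2}\Big[\Sigma+\sum_{j\ne k\in\cL}\bar c_j^2\bar c_k^2\Big]\Big).
\]
The square bracket has mean at most $\fm+\fm^2\prec\fm$. The sum of the $F(c_j^2)$ depends only on the moduli $|z_j|$, so it has the same mean for both laws. Moreover
\[
\E F((U_0+U_1)^2)=\tfrac12f''(x)w^{-2}\E U_0^4+O_\prec(\fm^{1/2}w^{-2}+w^{-3}).
\]

Let $\kappa_l$ be the cumulants of $\sum_{j\notin\cL}\psi_jY_j$ under $\E_s$. Its fourth moment is
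\[
\kappa_4+3\kappa_2^2+\kappa_1(4\kappa_3+6\kappa_1\kappa_2+\kappa_1^3).
\]
All four cumulants are $\prec\omega$. The even ones agree for the two laws up to $O_\prec(\omega/n)$. Finally, $\kappa_1=\nu+O_\prec(\fm)$ for $\zeta$, and $\kappa_1=0$ for $\zeta^\circ$. By \eqref{e:lap} and Cauchy--Schwarz, the two values of $\E U_0^4$ differ by $O_\prec(\sqrt\cB+\fm+1/n)$.

Combining these estimates with \eqref{e:mean}, the left side of \eqref{e:row} equals
\[
-f'(x)\cB/w+O_\prec\big(|f''(x)|\sqrt\cB\,w^{-2}+\fm w^{-3/2}+w^{-5/2}\big).
\]
As $f'\ge0$, Taylor's formula gives $f''(x)^2\le2\|f'''\|_\infty f'(x)$. So the first error term is at most $C(f'(x)\cB w^{-3/2}+w^{-5/2})$. Since $w\ge cn^{1/8}$, \eqref{e:row} follows.\qed

\subsection{Proof of Lemma~\ref{l:eval}}

We first find a deterministic $\varrho=m/n+O(n^{-c})$ such that $\max_jJ_{jj}\le\varrho$ w.h.p. If $p\le n^{1-c}$, take $\varrho=1$.

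Otherwise $\xi$ has $2+c$ moments and $a_n\asymp\sqrt n$. For $\theta$ a small negative power of $n$ we have $\PP(|\zeta|>\theta)\le\theta/n$, and the variance given $|\zeta|\le\theta$ is $(1+O(n^{-c}))\E\zeta^2$. Write $J_{jj}=(1+\|M_j^{1/2}x\|^2)^{-1}$, where $x$ is the $j$th column and $M_j$ belongs to $Z_{-j}$. W.h.p.\ $\|M_j\|\prec1$ and $\tr M_j-\tr M\prec1$.

Condition on the entries of $x$ outside $[-\theta,\theta]$, of which there are at most $\log^2n$ w.h.p. Project out the direction of $M_j^{1/2}$ applied to the conditional mean, and use Talagrand's inequality. With $\bar q=\E\zeta^2\tr M$, this gives $J_{jj}\le(1+\bar q)^{-1}+n^{-c}$ w.h.p. If $x$ has no such entry, its conditional mean has norm $O(n^{-1/2})$, and we also get $J_{jj}\ge(1+\bar q)^{-1}-n^{-c}$. The latter applies w.h.p.\ to all but $n^{1-c}$ columns. Since $\sum_jJ_{jj}=m+1$, we get $(1+\bar q)^{-1}\le m/n+O(n^{-c})$, which gives the required $\varrho$.

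On this event $\sum_j(\varrho-J_{jj})=O(n^{1-c})$. By convexity of $\varphi_n$ we have $\Pi(s)=(1+o(1))\varphi_n(s\varrho)^n$, uniformly on $[0,s_*]$. In the space $L^2([0,s_*],\varphi_n(s\varrho)^n\mathrm ds)$ let $\Psi(u)$ be the function $s\mapsto n(g_n/\varphi_n)(su)$. Then
\[
\cB=(1+o(1))\Big\|\frac1n\sum_jt_j\Psi(J_{jj})\Big\|^2,\qquad\|\Psi(\varrho)\|^2=(1+o(1))\frac{b_n}\varrho+o(n^{-2}),
\]
the latter by \eqref{e:b} and \eqref{e:basic}. A change of variables and the monotonicity of $\varphi_n$ give $\|\Psi(u)\|^2\le(\varrho/u)\|\Psi(\varrho)\|^2$ for $u\le\varrho$.

On $[\varrho/2,\varrho]$ we have $\|\Psi^{(k)}\|\le C_kn$, because $\int_0^\infty z^2(sz^2)^{2k}e^{-csz^2}\dd s\le C_k$ for all $z$. Put $\bar b=\sqrt{b_n}+1/n$. The Landau--Kolmogorov inequality gives $\|\Psi'\|\le C_kn^{2/k}\bar b$ on this interval, for every $k$. Hence, for all $0<u\le\varrho$,
\[
\|\Psi(u)-\Psi(\varrho)\|\prec\bar b\,(\varrho-u)/\sqrt u .
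\]
Since $\sum_jt_j=R(Z)$, it follows that
\[
\Big\|\frac1n\sum_jt_j\Psi(J_{jj})-\frac{R(Z)}n\Psi(\varrho)\Big\|\prec\frac{\bar b}n\sum_j|\psi_j|(\varrho-J_{jj})\prec\bar b\,n^{-c/2},
\]
which proves the lemma.\qed

\subsection{Proof of Lemma~\ref{l:var}}

This is a version without truncation of the fourth-moment recursion of \citet[Lemma B.4]{LPZ}. Choose $\theta_n\to0$ so slowly that $n\PP(|\zeta|>\theta_n)\to0$, and call an entry \emph{large} if its modulus exceeds $\theta_n$. An entry conditioned not to be large has mean $O(1/n)$, second moment $O(1/n)$ and fourth moment $o(1/n)$.

Potter's bounds give $\sigma_\theta^2\ge c\theta$. By \eqref{e:ball}, $V=\|Jz\|^2\vee n^{-1}$ therefore has bounded negative moments of all orders, and $V=\|Jz\|^2$ w.h.p. This remains true given that $z$ has no large entry, an event of probability tending to one. It is also true given in addition one coordinate $z_j$: pass to a subprojection annihilating $e_j$.

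Consider i.i.d.\ matrices $Z$ with at most $p$ rows and with between $n-r\log^2n$ and $n$ columns, where $r\le\log^2n+1$. For a new column $x$ and a new row, let $A_r$ and $B_r$ be the maxima over these sizes of
\[
\E(R(Z,x)-R(Z))^2\qquad\text{and}\qquad\E[\Delta^2(1+V^{-2})].
\]

Condition on the set $I$ of large entries of $x$, and let $Z',x'$ omit those rows. If $u$ minimizes $\|\one-Z'^\top u\|$, then
\[
0\le R(Z,x)-R(Z)\le\big(R(Z')-R(Z)\big)+(1-u^\top x')^2 .
\]
The first term is a sum of $|I|$ row decrements. W.h.p.\ $u_i^2=\Delta/V$ for all $i$, computed for row $i$ of $Z'$ against its other rows. Also $\E_x(u^\top x')^4\le Cn^{-1}\sum_iu_i^4$. Thus $A_r\le C+CB_r$.

Next condition on the set $S$ of large entries of the new row. W.h.p.\ $|S|<\log^2n-1$. Let primes refer to the matrix and row without these columns. Then $V\ge V'$ and
\[
\Delta\le\big(R(Z)-R(Z')\big)+\Delta'.
\]
The first term is a sum of $|S|$ column increments, and $\E|S|^2\to0$. So it contributes $o(1)A_{r+1}$ to $B_r$.

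W.h.p.\ $\Delta'=(t'^\top z')^2/V'$, where $\|t'\|^2\le n$. The sum of the terms $t_j'z_j'$ of modulus at most one has bounded moments of all orders. So does the number $N$ of the other terms, even given one coordinate. The fourth power of their sum is at most $N^3\sum_j(t_j'z_j')^4$. Conditioning on $z_j'$ in the $j$th term, we find that $\Delta'$ contributes at most $C+o(1)\max_j\E t_j'^4$. Finally $t_j'^2\le R(Z')-R(Z'_{-j})$, by the variational formula for $R$.

Altogether $B_r\le C+o(1)A_{r+1}\le C+B_{r+1}/2$. Iterating $\lfloor\log^2n\rfloor$ times from the trivial bound $B_r\le Cn^4$ gives $B_0\le C$. The Efron--Stein inequality over the rows gives $\Var R\le pB_0$.\qed

\section{Standard inequalities}\label{s:tools}

\emph{Talagrand's inequality} \citep{Tal}. If $y$ has independent coordinates in $[-\theta,\theta]$ and $F\ge0$ is convex and $1$-Lipschitz, then $\PP(|F(y)-(\E F(y)^2)^{1/2}|>u)\le Ce^{-cu^2/\theta^2}$.

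\emph{Matrix Bernstein inequality} \citep[Theorem 1.6]{Tropp}. Let $A_k$ be independent centered $d_1\times d_2$ matrices of norm at most $\theta$, and let $\sigma^2$ bound the norms of $\sum\E A_kA_k^\top$ and $\sum\E A_k^\top A_k$. Then $\|\sum A_k\|\le C(\sigma\sqrt u+\theta u)$ outside probability $(d_1+d_2)e^{-u}$.

\emph{McDiarmid's inequality} \citep{McD}. Under a product measure on $N$ coordinates, a function that changes by at most one in each coordinate deviates from its mean by more than $u$ with probability at most $2e^{-2u^2/N}$. We apply it to the Hamming distance from a set.

\emph{Esseen's inequality} \citep{Ess}. A sum $U$ of $N$ independent copies of $\xi$ satisfies $\sup_x\PP(|U-x|\le s)\le C\big(N\E[1\wedge(\xi-\xi')^2/s^2]\big)^{-1/2}$, where $\xi'$ is an independent copy. For symmetric $\xi$ the expectation is at least $G(s)/2$.

\emph{Koml\'os's theorem} \citep{Kom}. An $n\times n$ matrix with i.i.d.\ entries from a fixed nondegenerate law is singular with probability tending to zero.

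\emph{Landau--Kolmogorov inequality.} On an interval of length comparable to one, $\|F'\|_\infty\le C_k\big(\|F\|_\infty+\|F\|_\infty^{1-1/k}\|F^{(k)}\|_\infty^{1/k}\big)$. It extends to Hilbert-valued $F$ by pairing with unit vectors.

\end{document}
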